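\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
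\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\title[Complete hyperk\"ahler metrics on groupoids]{Complete hyperk\"ahler metrics on the symplectic groupoids of elliptic Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Feigin--Odesskii elliptic Poisson structure on $\CP^{n-1}$ is integrated by a holomorphic symplectic groupoid carrying complete hyperk\"ahler metrics of holonomy $\mathrm{Sp}(n-1)$, one for each K\"ahler class on the base. This includes the projective plane with the Poisson structure of any smooth cubic, where hyperk\"ahler metrics had been constructed only near the identity section. The proof identifies the groupoid with a moduli space of doubly periodic monopoles and shows that the $L^2$ metric of this moduli space is complete. When the Poisson structure is scaled to zero, the metrics converge to Calabi's metric on $T^*\CP^{n-1}$.
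\end{abstract}

\maketitle

\section{Introduction}

A hyperk\"ahler structure, with K\"ahler forms $(\omega_I,\omega_J,\omega_K)$, determines the holomorphic symplectic form $\omega_J+i\omega_K$. A basic problem is to decide which holomorphic symplectic manifolds arise in this way from a complete metric. Yau's theorem settles the compact K\"ahler case. For non-compact manifolds, there is a wide gap between local and global results. Feix \cite{feix} and Kaledin \cite{kaledin} produce a metric near the zero section of the cotangent bundle of any real-analytic K\"ahler manifold, but complete examples, such as Calabi's on $T^*\CP^{n-1}$ \cite{calabi}, are rare.

Cotangent bundles are the symplectic groupoids of zero Poisson structures. In general, a \defn{holomorphic symplectic groupoid} is a holomorphic Lie groupoid $\G\rightrightarrows X$ with a holomorphic symplectic form for which the graph of multiplication is Lagrangian. It induces a Poisson structure on $X$, which it is said to integrate \cite{CDW}. Mayrand \cite{mayrand} proved that if $X$ is a compact K\"ahler surface, then $\G$ is hyperk\"ahler near its identity section. He singled out the plane with a Poisson structure vanishing on a cubic curve, and asked whether the metrics obtained there extend to complete metrics on the entire groupoid \cite[\S1.2]{mayrand}.

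His construction uses analytic continuation and gives no information far from the identity section. The complete examples over a compact base that we are aware of live on manifolds already known to be hyperk\"ahler, such as cotangent bundles of flag manifolds and products of compact hyperk\"ahler manifolds. So even existence is at issue:

\begin{question}
Is the Poisson structure on $\CP^2$ defined by a smooth cubic integrated by a symplectic groupoid with a compatible complete hyperk\"ahler metric?
\end{question}

We prove that it is, and that the same holds in every dimension for the elliptic Poisson structures of Feigin and Odesskii \cite{FO}, of which the cubic is the first non-zero case.

Our guide is Kronheimer's metric \cite{kronheimer} on the groupoid $T^*G$ of a complex semisimple group, where an arrow is represented by a solution of Nahm's equations on an interval. We replace $G$ by the gauge group of a bundle on an elliptic curve $E$, and the interval by a line. Nahm's equations then become the Bogomolny equations on $E\times\R$. Their solutions, called doubly periodic monopoles or monopole walls, were studied by Ward \cite{ward} and Cherkis--Ward \cite{CW}, and asymptotic forms of the hyperk\"ahler metrics on their moduli spaces are computed in \cite{HKM,CC}. Mochizuki \cite{mochizuki,mochizuki-q} constructed such monopoles from algebraic data, and we use his general existence theorem. A relation between monopole walls and Feigin--Odesskii moduli spaces was anticipated by Finkelberg--Matviichuk--Polishchuk \cite{FMP}. To our knowledge, these works contain neither the completeness of the metric nor the link with symplectic groupoids.

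\subsection{Statement of results}

Let $W_1$ and $W_2$ be stable bundles on an elliptic curve $E$, with slopes $\mu_1<\mu_2$, and suppose that $n=\dim\Ext^1(W_2,W_1)\ge2$. The projective space
\[
X=\mathbb{P}\Ext^1(W_2,W_1)\cong\CP^{n-1}
\]
carries the \defn{Feigin--Odesskii Poisson structure} $\sigma$, recalled in \S\ref{sec:groupoid}. If $W_1=\mathcal O$ and $W_2$ has rank $k$, it is the bracket usually denoted by $q_{n,k}(E)$.

A \defn{flag} in a bundle $V$ on $E$ is a subbundle isomorphic to $W_1$ with quotient isomorphic to $W_2$. We say that $V$ is \defn{split} if $V\cong W_1\oplus W_2$. Let $\G$ be the set of isomorphism classes of triples $(V,V_-,V_+)$, where $V$ is not split and $V_\pm$ are flags in $V$. Forgetting either flag makes $\G$ a groupoid over $X$, with connected source fibres. We write $\iota:X\to\G$ for the identity section.

For $m>0$, let $\M_m$ be the moduli space of monopoles on $W_1\oplus W_2\to E\times\R$ which are exponentially asymptotic to the split solution with its Higgs field shifted by an amount $\mp m$ at $t=\pm\infty$. The precise definition is in \S\ref{sec:monopoles}.

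\begin{maintheorem}\label{thm:monopoles}
For every $m>0$, the $L^2$ metric makes $\M_m$ a complete hyperk\"ahler manifold. In the complex structure $I$, it is biholomorphic to $\G$.
\end{maintheorem}

The biholomorphism takes the holomorphic symplectic form to a multiplicative one. This leads to our main result.

\begin{maintheorem}\label{thm:groupoid}
Let $\sigma$ be a Feigin--Odesskii Poisson structure on $X=\CP^{n-1}$, with any non-zero normalization. There is a form $\Omega$ making $\G$ a holomorphic symplectic groupoid integrating $(X,\sigma)$. For every K\"ahler class on $X$, there is a complete hyperk\"ahler structure $(\omega_I,\omega_J,\omega_K)$ on $\G$ such that $\omega_J+i\omega_K=\Omega$ and $\iota^*\omega_I$ lies in that class. Its holonomy group is $\mathrm{Sp}(n-1)$.
\end{maintheorem}

\begin{example}
Take $W_1=\mathcal O$ and let $W_2$ be a line bundle of degree three. Then $\sigma$ is the Poisson structure on $\CP^2$ vanishing along the cubic $E$, and every smooth cubic occurs (Example \ref{ex:cubic}). This answers the Question.

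The resulting eight-manifold is not $T^*\CP^2$. Indeed, a generic source fibre is $\CP^2\setminus E$ with the form $\pm\sigma^{-1}$, whose periods over tubes around cycles of $E$ form a lattice in $\C$. So $[\omega_J]$ and $[\omega_K]$ are independent. They vanish on $X$ and $[\omega_I]$ does not, hence $b_2(\G)\ge3$.
\end{example}

\begin{remark}
The groupoid is the one suggested by shifted symplectic geometry, as a fibre product of two moduli spaces of filtered bundles over the moduli stack of bundles; see \cite{HP,safronov}. We do not claim it as new, but we derive its symplectic structure directly.
\end{remark}

Let $(\omega_I^m,\omega_J^m,\omega_K^m)$ be the structure that $\G$ receives from $\M_m$. After division by $m$, its K\"ahler class on $X$ is independent of $m$ and its symplectic form integrates $m\sigma$. Our last result says that these metrics deform Calabi's, as envisaged in \cite{mayrand}.

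\begin{maintheorem}\label{thm:calabi}
Let $O\subset T^*\CP^{n-1}$ be a relatively compact open set. For small $m>0$, there are open embeddings $f_m:O\to\G$ such that $m^{-1}f_m^*(\omega_I^m,\omega_J^m,\omega_K^m)$ converges in $C^\infty$, as $m\to0$, to the K\"ahler forms of Calabi's metric at a fixed scale.
\end{maintheorem}

\subsection{Future work}

Theorem \ref{thm:groupoid} prescribes the class of $\iota^*\omega_I$, whereas \cite{mayrand} prescribes the form itself. We do not know whether the particular germ built there from the Fubini--Study form has a complete extension. We also leave open the case of singular cubics, the uniqueness of our metrics, and their geometry at infinity.

\section{Elliptic Poisson structures and their groupoids}\label{sec:groupoid}

We begin with the algebraic side. Fix a flat coordinate $z=x+iy$ on $E$, and use it to identify differential forms with functions. Stable bundles are simple, $\Hom(W_2,W_1)=0$, and the Serre pairing $\int_E\tr(\phi\eta)$ identifies $\Hom(W_1,W_2)$ with the dual of $\Ext^1(W_2,W_1)$.

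Let $V'\subset V$ be a flag with extension class $e$. A non-zero map $W_2\to V$ projects isomorphically to $V/V'$, so $e=0$ if and only if $V$ is split. If $e\ne0$, the automorphisms of $(V,V')$ are scalars. Thus $X$ is the moduli space of non-split pairs $(V,V')$, and we can set
\begin{gather*}
\mathsf s(V,V_-,V_+)=(V,V_-),\qquad \mathsf t(V,V_-,V_+)=(V,V_+),\\
(V,V_-,V')\cdot(V,V',V_+)=(V,V_-,V_+).
\end{gather*}

Let $\mathfrak p\subset\End V$ be the bundle of endomorphisms preserving $V'$. At the point $(V,V')$, we have
\[
TX=\Ext^1(W_2,W_1)/\C e\subset H^1(\mathfrak p),\qquad
T^*X=e^\perp\subset\Hom(W_1,W_2)=H^0(\End V/\mathfrak p).
\]
The Poisson structure $\sigma:T^*X\to TX$ is, up to normalization, the restriction to $e^\perp$ of the connecting map $H^0(\End V/\mathfrak p)\to H^1(\mathfrak p)$. See \cite{FO,polishchuk,HP,GM} for this and equivalent descriptions.

\begin{lemma}\label{lem:groupoid}
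The groupoid $\G$ is a connected holomorphic Lie groupoid of dimension $2n-2$, with connected source fibres. Its Lie algebroid $\ker d\mathsf s|_X$ has fibre $e^\perp$, and its anchor is the connecting map above.
\end{lemma}

\begin{proof}
If $e\ne0$, then $\Hom(V,W_1)=0$, since a non-zero map would split the extension. By Serre duality and Riemann--Roch, $\dim\Hom(W_1,V)=n$. For the universal extension, these spaces therefore form a vector bundle on $X$.

A line in $\Hom(W_1,V)$ defines a flag exactly when its non-zero elements are fibrewise injective with stable cokernel, because a stable bundle on $E$ is determined by its rank and determinant \cite{atiyah}. This condition is Zariski open. So $\G$ is a Zariski open subset of a $\CP^{n-1}$-bundle over $X$, meeting every fibre, and the structure maps are holomorphic by the universal property of $X$.

The tangent space to the source fibre at the identity is $\Hom(W_1,V)/\C=e^\perp$. The anchor is the Kodaira--Spencer map of the family of pairs obtained by moving $V'$ inside $V$, which is the connecting map.
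\end{proof}

\begin{example}\label{ex:cubic}
Let $W_1=\mathcal O$ and let $W_2=L$ be a line bundle of degree three. The kernel of $\sigma$ at $(V,V')$ is $H^0(\End V)/\C$, which vanishes exactly when $V$ is stable. A destabilizing line bundle has degree two and maps non-trivially to $L$, so it is $L(-q)$ for some $q\in E$. It exists exactly when $e$ is the point $q$ of $E\subset\mathbb PH^0(L)^*$. Hence $\sigma$ is an anticanonical section with zero set $E$. Over $\CP^2\setminus E$, the bundle $V$ is constant and simple, so $\G$ restricts to the pair groupoid.
\end{example}

We will describe triples by paths. Put $W=W_1\oplus W_2$, with Dolbeault operator $\db$. For a smooth section $\eta$ of $\Hom(W_2,W_1)$, the holomorphic bundle $W_\eta=(W,\db+\eta)$ has the flag $W_1$. A \defn{presentation} $(\eta_-,\eta_+,\psi_t)$ consists of two such sections and a smooth path $\psi_t\in C^\infty(E,\mathrm{SL}(W))$, equal to $1$ for $t\ll0$ and to a fixed isomorphism $\psi:W_{\eta_-}\to W_{\eta_+}$ for $t\gg0$. It presents the triple $(W_{\eta_-},W_1,\psi^{-1}W_1)$.

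Every triple, split or not, has a presentation. Indeed, an isomorphism $\psi$ has constant determinant and can be rescaled, and $C^\infty(E,\mathrm{SL}(W))$ is connected because $\pi_1$ and $\pi_2$ of the special linear group vanish. Locally on $\G$, presentations can be chosen holomorphically: choose $\eta_\pm$ and $\psi$ holomorphically, and multiply a fixed path by $\exp(\chi(t)\log(\psi\psi_*^{-1}))$, where $\psi_*$ is its endpoint and $\chi$ is a cut-off function.

\section{Doubly periodic monopoles}\label{sec:monopoles}

In this section we construct $\M_m$ and prove that it is complete. The construction follows the usual pattern \cite{DK,HKLR}; see \cite{foscolo} for singly periodic monopoles.

\subsection{The equations}

Let $Y=E\times\R$, with coordinates $(x,y,t)$, and let $\hat Y=Y\times\R/\mathbb Z$ be the flat hyperk\"ahler manifold with $I$-holomorphic coordinates $z$ and $t+i\theta$. We regard a unitary connection on $Y$ together with a Hermitian endomorphism $\Phi$ as a $\theta$-invariant connection $A$ on $\hat Y$, with $\nabla_\theta=\partial_\theta+i\Phi$. All fields are $\theta$-invariant, and integrals are over $Y$ unless indicated. Put
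\[
D_1=\nabla_x+i\nabla_y,\qquad D_2=\nabla_t+i\nabla_\theta=\nabla_t-\Phi,\qquad R_A=iF_{xy}-\nabla_t\Phi.
\]
A \defn{monopole} is a solution of the anti-self-duality equation $F_A^+=0$, that is,
\[
[D_1,D_2]=0,\qquad R_A=0.
\]

Give $W_j$ its Hermitian--Einstein metric, so that $iF_{xy}=\kappa_j=2\pi\mu_j/|E|$, where $|E|$ is the area. We normalize $\db$ on $W$ to be $\nabla_x+i\nabla_y$. Let $r_j$ be the rank of $W_j$, let $r=r_1+r_2$, and let $P_j$ be the projection onto $W_j$. Set
\[
\kappa=\kappa_1P_1+\kappa_2P_2,\qquad c=\kappa_2-\kappa_1>0,\qquad H=P_2-r_2/r.
\]
Thus $H$ is trace-free, and $\ad H$ is $+1$ on $\Hom(W_1,W_2)$ and $-1$ on $\Hom(W_2,W_1)$. Fix a smooth odd function $\rho$ with $\rho(t)=1$ for $t\ge1$. For $m\ge0$, let $A_m$ be the connection pulled back from $E$, together with the Higgs field
\[
\Phi_m=\kappa t-m\rho(t)H.
\]
Then $[D_1,D_2]=0$ and $R_{A_m}=m\rho'H$. In particular, $A_0$ is a monopole. The curvature of $A_m$ is bounded with all its covariant derivatives, so elliptic estimates on unit balls of $\hat Y$ hold with uniform constants.

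\subsection{Linear analysis}

Write $\nabla$ for the four-dimensional covariant derivative of $A_m$ on $\End W$. Its $\theta$-component is $i(ct-m\rho)\ad H$. Let $L^2_{k,\delta}$ be the Sobolev space with norm
\[
\|u\|_{k,\delta}=\sum_{j\le k}\|\cosh(\delta t)\nabla^ju\|_{L^2}.
\]
Different values of $m$ give equivalent norms. Let $Z=\C P_1\oplus\C P_2$, let $\chi_\pm(t)$ be cut-off functions equal to $1$ near $\pm\infty$ and to $0$ near $\mp\infty$, and put
\[
\U_\delta=L^2_{2,\delta}(\End W)\oplus\chi_-Z\oplus\chi_+Z.
\]

By Kato's inequality, the three-dimensional Sobolev inequality
\begin{equation}\label{eq:sobolev}
\|u\|_{L^p}\le C(\|u\|_{L^2}+\|\nabla_Au\|_{L^2}),\qquad 2\le p\le6,
\end{equation}
holds with a constant independent of the unitary connection $A$. Hence elements of $L^2_{2,\delta}$ are $O(e^{-\delta|t|})$, the space $\U_\delta$ is a Banach algebra acting on $L^2_{1,\delta}$, and products of two elements of $L^2_{1,\delta}$ lie in $L^2_{0,2\delta}$.

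The parallel sections of $\End W$ over $E$ are the elements of $Z$. If $u_Z(t)$ denotes the $L^2(E)$-projection of $u$ to $Z$, we therefore have on each slice
\begin{equation}\label{eq:poincare}
\int_E|u-u_Z|^2\le C\int_E|\nabla_xu|^2+|\nabla_yu|^2.
\end{equation}
Finally, let $\D_A=(d_A^*,\sqrt2\,d_A^+)$, acting on $1$-forms on $\hat Y$ with values in $\mathfrak{su}(W)$. The Weitzenb\"ock formula is
\begin{equation}\label{eq:weitzenbock}
\|\D_Av\|_{L^2}^2=\|\nabla_Av\|_{L^2}^2+\int\langle F_A*v,v\rangle,
\end{equation}
where $F_A*v$ is a fixed linear combination of commutators of components.

\begin{lemma}\label{lem:linear}
There is $\delta_0\in(0,1)$, independent of $m$, such that the following hold for $0<\delta<\delta_0$.
\begin{enumerate}
\item[(a)] If $\nabla u$ and $\nabla^*\nabla u$ lie in $L^2_{0,\delta}$, then $u\in\U_\delta$.
\item[(b)] The operator $\nabla^*\nabla:\U_\delta\to L^2_{0,\delta}$ has kernel $Z$ and image $\{f:\int f_Z\,dt=0\}$.
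\item[(c)] If $b$ ranges over a relatively compact subset of $L^3$, there is a constant $C$ such that, for all $v\in L^2_{1,\delta}$,
\[
\|v\|_{1,\delta}\le C(\|\D_{A_m+b}v\|_{0,\delta}+\|v\|_{L^2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\nabla^*\nabla$ and $\D_{A_m}$ commute with $u\mapsto u_Z$. On $Z$-valued fields, $\nabla^*\nabla=-\partial_t^2$ and $|\D_{A_m}v|=|\partial_tv|$. There (a), (b), and the case $b=0$ of (c) follow from Hardy's inequality
\[
\|e^{\delta t}(f-f(\infty))\|_{L^2(0,\infty)}\le\delta^{-1}\|e^{\delta t}f'\|_{L^2(0,\infty)}.
\]

Now consider fields with $u_Z=0$, and put $\varpi=\cosh\delta t$. Part (a) follows from \eqref{eq:poincare} and elliptic estimates. For small $\delta$, \eqref{eq:poincare} also gives
\[
\operatorname{Re}\int\langle\nabla u,\nabla(\varpi^2u)\rangle=\|\nabla(\varpi u)\|_{L^2}^2-\|\varpi'u\|_{L^2}^2\ge\tfrac12\|\nabla(\varpi u)\|_{L^2}^2.
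\]
By the Lax--Milgram theorem and (a), $\nabla^*\nabla$ is invertible on these fields. This proves (b).

For (c) with $b=0$, apply \eqref{eq:weitzenbock} to $\varpi v$, where $v_Z=0$. We get
\[
\|\nabla(\varpi v)\|_{L^2}\le\|\D_{A_m}v\|_{0,\delta}+C\delta\|v\|_{0,\delta}+C'\|[H,v]\|_{0,\delta},
\]
with $C$ independent of $m$. The second term is absorbed using \eqref{eq:poincare}. Since $|\nabla_\theta v|=|ct-m\rho|\,|[H,v]|$, the third is at most $\epsilon\|\nabla(\varpi v)\|_{L^2}+C_\epsilon\|v\|_{L^2}$ for any $\epsilon>0$.

In general, write $b=b'+b''$, where $\|b''\|_{L^3}\le\epsilon$ and $b'$ belongs to a finite set of bounded, compactly supported forms. By H\"older's inequality and \eqref{eq:sobolev},
\[
\big\||b|\,|v|\big\|_{0,\delta}\le C\epsilon\|v\|_{1,\delta}+C_\epsilon\|v\|_{L^2},
\]
so (c) follows from the case $b=0$.
\end{proof}

\subsection{The moduli space}

Fix $\delta\in(0,\delta_0)$ and, until \S\ref{sec:calabi}, fix $m>0$. Let
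\[
\A_m=A_m+L^2_{1,\delta}(T^*\hat Y\otimes\mathfrak{su}(W)).
\]
Let $\K^\C$ be the group of elements of $\U_\delta$ with determinant one, let $\K$ be its unitary subgroup, and let $\kk$ be the Lie algebra of $\K$. We define
\[
\M_m=\{A\in\A_m:F_A^+=0\}/\K.
\]

The $L^2$ metric and the complex structures of $\hat Y$ give $\A_m$ a constant hyperk\"ahler structure. Writing $D_1=\db+\beta$ and $D_2=\partial_t-\Phi_m+\alpha$, the trace-free endomorphisms $(\alpha,\beta)$ are $I$-complex linear coordinates. In them, $\omega_J+i\omega_K$ is a constant multiple of
\begin{equation}\label{eq:Omega}
\big((\alpha,\beta),(\alpha',\beta')\big)\longmapsto\int\tr(\alpha\beta'-\alpha'\beta).
\end{equation}
By scaling the metric and rotating $J$ and $K$, we can make the multiple any prescribed non-zero number. The group $\K^\C$ acts holomorphically by conjugating $D_1$ and $D_2$, and preserves \eqref{eq:Omega}. The action of $\K$ has moment map $F_A^+$. No boundary terms arise here, since elements of $\kk$ are bounded and tangent vectors decay.

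Let $S\subset W$ be a subbundle over $Y$ preserved by $D_1$ and $D_2$, and let $\Pi$ be the orthogonal projection onto it. Write $\deg S$ for its degree on a slice, and put
\[
\ell_S(t)=2\pi t\deg S-\int_{E\times\{t\}}\tr(\Pi\Phi).
\]
The Chern--Weil formula for the induced connection on $S$ reads
\begin{equation}\label{eq:CW}
\ell_S(t_1)-\ell_S(t_0)=\int_{t_0\le t\le t_1}\tr(\Pi R_A)-\tfrac12|\nabla_A\Pi|^2.
\end{equation}
By continuity, it holds for all $A\in\A_m$ and $\Pi$ locally of class $L^2_2$. Note that
\begin{equation}\label{eq:ell}
2\pi t\deg W_j-\int_E\tr(P_j\Phi_m)=(-1)^j\nu m\rho(t),\qquad \nu=|E|\,r_1r_2/r>0.
\end{equation}

\begin{lemma}\label{lem:irreducible}
Let $A\in\A_m$ be a monopole.
\begin{enumerate}
\item[(a)] No subbundle preserved by $D_1$ and $D_2$ has $\Pi=P_2+O(e^{-\delta|t|})$.
\item[(b)] Every $\nabla_A$-parallel normal element of $\U_\delta$ is a scalar.
\item[(c)] The operator $\nabla_A^*\nabla_A:\kk\to L^2_{0,\delta}(\mathfrak{su}(W))$ is invertible.
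\end{enumerate}
\end{lemma}

\begin{proof}
For a subbundle as in (a), $\deg S=\deg W_2$, and \eqref{eq:ell} gives $\ell_S(\pm\infty)=\pm\nu m$. But $\ell_S$ is non-increasing by \eqref{eq:CW}, a contradiction.

A non-scalar element as in (b) has constant eigenvalues and tends to an element of $Z$ at each end. So it has two eigenbundles, and one of them tends to $W_2$ at $+\infty$. This eigenbundle has slope $\mu_2$, so it also tends to $W_2$ at $-\infty$. This contradicts (a).

By Lemma \ref{lem:linear}(b), $\nabla^*\nabla$ has index zero on $\kk$. The difference $\nabla_A^*\nabla_A-\nabla^*\nabla$ is compact when $A-A_m$ is smooth with compact support, and hence in general, since it depends continuously on $A$ in operator norm. Integration by parts shows that the kernel of $\nabla_A^*\nabla_A$ consists of parallel sections. So (c) follows from (b).
\end{proof}

\begin{proposition}\label{prop:moduli}
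The space $\M_m$ is a finite-dimensional hyperk\"ahler manifold, with tangent space $\HH_A=\ker\D_A\subset L^2_{1,\delta}$ at $[A]$. Its K\"ahler forms pull back to the restrictions of those of $\A_m$. Each point has a \defn{regular} representative, meaning one with $A-A_m\in L^2_{k,\delta}$ for all $k$.
\end{proposition}

\begin{proof}
If $g\in\K$ takes $A_m+b$ to $A_m+b'$, then
\begin{equation}\label{eq:gauge}
\nabla g=gb-b'g.
\end{equation}
For convergent sequences of $b$ and $b'$, this bounds the corresponding $g$ in $\U_\delta$. A subsequence converges locally uniformly, and then in $\U_\delta$ by \eqref{eq:gauge} and dominated convergence. So the action is proper. By Lemma \ref{lem:irreducible}, the stabilizer of a monopole $A$ is the finite centre, and $A+\ker d_A^*$ is a local slice.

Since $F_A^+=0$, the operator $\D_A\D_A^*$ is $\nabla_A^*\nabla_A$ on each summand of $\kk^{\oplus4}$. Hence $\D_A$ is surjective, and there is an $L^2$-orthogonal decomposition
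\begin{equation}\label{eq:hodge}
T_A\A_m=\HH_A\oplus d_A\kk\oplus Id_A\kk\oplus Jd_A\kk\oplus Kd_A\kk.
\end{equation}
The space $\HH_A$ is finite-dimensional by Lemma \ref{lem:linear}(c), as $L^2_{1,\delta}\subset L^2$ is compact. So $\M_m$ is a manifold with tangent spaces $\HH_A$, which are preserved by $I,J,K$. In a slice, its three $2$-forms are restrictions of constant forms. They are therefore closed, and the structure is hyperk\"ahler \cite{HKLR}.

Finally, by Lemma \ref{lem:irreducible}(c), we can put $A$ in Coulomb gauge with respect to a nearby $A'$ with $A'-A_m$ smooth and compactly supported. Then $\D_{A_m}b$, for $b=A-A_m$, is quadratic in $b$ up to terms with smooth compactly supported coefficients. Starting from $b\in L^6$, the uniform local $L^p$ estimates show that $b$ is bounded. The local $L^2$ estimates then give $b\in L^2_{k,\delta}$ for all $k$.
\end{proof}

\subsection{Completeness}

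The key point is that the $L^2$ distance controls the curvature, although the Higgs field is unbounded. Constants in this subsection may depend on $m$.

\begin{lemma}\label{lem:curvature}
There is a constant $C$ such that every monopole $A=A_m+b$ in $\A_m$ satisfies $|F_A|\le C+f$ for a function $f$ with $\|f\|_{L^2}\le C(1+\|b\|_{L^2})$.
\end{lemma}

\begin{proof}
In this proof, $\nabla_A$ is the three-dimensional covariant derivative and $\phi$ is the trace-free part of $\Phi$. We have
\begin{equation}\label{eq:higgs}
|\phi|\le C(1+|t|)+|b|,\qquad |F_A|\le C+C|\nabla_A\phi|.
\end{equation}
The integrals below are gauge invariant, so we may compute them with a regular representative.

The Bianchi identity gives $\nabla_A^*\nabla_A\phi=0$. Pairing with $\phi$ times the square of a cut-off function, we get
\[
\int_{|t|\le2}|\nabla_A\phi|^2\le C\int_{|t|\le3}|\phi|^2.
\]
For the ends, put $\Psi=\phi/t$, which satisfies $\nabla_A^*(t^2\nabla_A\Psi)=0$. Pair this with $\chi^2\Psi$, where $\chi(t)$ vanishes for $|t|\le1$ and equals $1$ for $|t|\ge2$. Up to exponentially small terms, $\Psi=(c-m/|t|)H$ at infinity. So the boundary term at each end tends to $cm|H|^2|E|$, which does not depend on $A$. It follows that
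\[
\int_{|t|\ge2}\Big|\nabla_A\phi-\frac{\phi}{t}\,dt\Big|^2\le\int\chi^2t^2|\nabla_A\Psi|^2\le C+4\int|\chi'|^2|\phi|^2.
\]
Since $|\phi/t|\le C+|b|$ for $|t|\ge2$, the lemma follows from \eqref{eq:higgs}.
\end{proof}

\begin{proposition}\label{prop:complete}
The metric on $\M_m$ is complete.
\end{proposition}

\begin{proof}
It suffices to show that a smooth curve $[0,L)\to\M_m$ of unit speed, with $L<\infty$, has a limit. Lift it horizontally to $A(\tau)=A_m+b(\tau)$. Then $v=\dot b$ lies in $\HH_{A(\tau)}$ and has constant $L^2$ norm, so $b(\tau)$ is bounded in $L^2$. By \eqref{eq:weitzenbock}, Lemma \ref{lem:curvature}, and \eqref{eq:sobolev},
\begin{align*}
\|\nabla_Av\|_{L^2}^2&\le C\int(1+f)|v|^2\le C+C\|f\|_{L^2}\|v\|_{L^2}^{1/2}\|v\|_{L^6}^{3/2}\\
&\le C+C(1+\|\nabla_Av\|_{L^2})^{3/2},
\end{align*}
with constants independent of $\tau$. Thus $\nabla_Av$ is bounded in $L^2$, and $v$ is bounded in $L^3$ by \eqref{eq:sobolev}.

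The curve $b(\tau)$ is therefore Lipschitz in $L^3$, so its image is relatively compact there. Lemma \ref{lem:linear}(c) now bounds $\|v\|_{1,\delta}$ uniformly in $\tau$. Hence $A(\tau)$ converges in $\A_m$ as $\tau\to L$, and the limit is a monopole.
\end{proof}

\section{The moduli space as a symplectic groupoid}\label{sec:correspondence}

We now identify $\M_m$ with $\G$. As in the scattering description of Euclidean monopoles \cite{hurtubise}, the bundle $V$ is the space of solutions of $D_2v=0$, and $V_\pm$ consists of the solutions that are smallest at $\pm\infty$.

\subsection{Models}

Put $\Gamma(t)=\exp\int_0^t\Phi_m$, so that $\Gamma\partial_t\Gamma^{-1}=\partial_t-\Phi_m$. Conjugation by $\Gamma$ fixes the diagonal blocks of $\End W$. It multiplies $\Hom(W_2,W_1)$ by a function with Gaussian decay at both ends, and $\Hom(W_1,W_2)$ by its inverse. The \defn{model} of a presentation $(\eta_-,\eta_+,\psi_t)$ is the connection $B$ with
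\begin{equation}\label{eq:model}
(D_1,D_2)=\Gamma\psi_t\circ(\db+\eta_-,\ \partial_t)\circ\psi_t^{-1}\Gamma^{-1}.
\end{equation}
It satisfies $[D_1,D_2]=0$. Near $\pm\infty$, it has $\alpha=0$ and $\beta=\Gamma\eta_\pm\Gamma^{-1}$. So $B\in\A_m$, and $B-A_m$ has Gaussian decay with all its derivatives.

\begin{lemma}\label{lem:models}
Two models lie in the same $\K^\C$-orbit if and only if their triples are isomorphic. Every monopole in $\A_m$ lies in the orbit of a model.
\end{lemma}

\begin{proof}
The gauge transformations between two models are the maps
\[
g=\Gamma\psi_t'\,\gamma\,\psi_t^{-1}\Gamma^{-1},
\]
where $\gamma:W_{\eta_-}\to W_{\eta_-'}$ is a holomorphic isomorphism. Such a $g$ is bounded if and only if $\gamma$ and $\psi'\gamma\psi^{-1}$ preserve $W_1$, that is, if and only if $\gamma$ is an isomorphism of triples. In that case their diagonal blocks are scalars, so $g\in\U_\delta$. We can rescale $\gamma$ to have determinant one. This proves the first statement.

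Let $A$ be a regular monopole. We look for $g_+=1+u$ conjugating $\partial_t-\Phi_m$ to $D_2$. For $t\ge T\gg0$, this means
\begin{equation}\label{eq:ode}
\big(\partial_t-(ct-m)\ad H\big)u=-\alpha(1+u).
\end{equation}
The operator on the left has a right inverse $G$, given by integrating from $+\infty$ where $\ad H$ is $0$ or $1$, and from $T$ where it is $-1$. By Young's inequality, $G$ is bounded on $e^{-\delta t}L^2[T,\infty)$, uniformly for large $T$. Since $\sup_{t\ge T}|\alpha|\to0$, the equation $u=-G(\alpha(1+u))$ is solved by a Neumann series for each $z\in E$.

As $G$ commutes with $\nabla_x$ and $\nabla_y$, differentiating this equation shows that all derivatives of $u$ along $E$ lie in $L^2_{0,\delta}$. The operator in \eqref{eq:ode} is $\nabla_t+i\nabla_\theta$, so ellipticity gives $u\in L^2_{2,\delta}$ on $t\ge T+1$. Extend $g_+$ to all of $Y$ by solving the linear differential equation. Its determinant is independent of $t$, hence equal to one.

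Write $g_+^{-1}D_1g_+=\db+\beta'$. This operator commutes with $\partial_t-\Phi_m$, so $\beta'=\Gamma\eta_+\Gamma^{-1}$ with $\eta_+$ independent of $t$. Since $\beta'$ decays at $+\infty$, $\eta_+$ takes values in $\Hom(W_2,W_1)$. The other end gives $g_-$ and $\eta_-$ in the same way.

Then $\psi=\Gamma^{-1}g_+^{-1}g_-\Gamma$ is independent of $t$, and is an isomorphism $W_{\eta_-}\to W_{\eta_+}$ of determinant one. Choose a path $\psi_t$ from $1$ to $\psi$. The map $g_-\Gamma\psi_t^{-1}\Gamma^{-1}$ equals $g_\pm$ near $\pm\infty$, so it lies in $\K^\C$, and it takes the model of $(\eta_-,\eta_+,\psi_t)$ to $A$.
\end{proof}

\subsection{Existence and uniqueness of monopoles}

The result of this subsection is the following.

\begin{proposition}\label{prop:KH}
The $\K^\C$-orbit of a model contains a monopole if and only if its bundle $V$ is not split. The monopole is unique up to $\K$.
\end{proposition}

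Let $B\in\A_m$ satisfy $[D_1,D_2]=0$, let $g\in\K^\C$, and put $h=g^*g$. Then $g\cdot B$ is a monopole exactly when $h$ is a Hermitian--Einstein metric for $B$. As in \cite[\S3]{simpson}, this is the equation
\begin{equation}\label{eq:HE}
-\nabla_B^*\nabla_Bh=\sum_j(D_jh)\,h^{-1}(D_jh)^*+R_Bh+hR_B.
\end{equation}
Here $\sum_j|D_jh|^2=|\nabla_Bh|^2$, because $h$ is Hermitian.

If $B$ is itself a monopole, integrating the trace of \eqref{eq:HE} shows that $h$ is parallel. By Lemma \ref{lem:irreducible}(b), $h=1$. This proves uniqueness.

If $V$ is split, a copy of $W_2$ in $V$ is complementary to both flags. In the model, it becomes a subbundle which near each end is the graph of a map $W_2\to W_1$ with Gaussian decay. Its image under any $g\in\K^\C$ has $\Pi=P_2+O(e^{-\delta|t|})$. By Lemma \ref{lem:irreducible}(a), the orbit contains no monopole.

It remains to prove existence. For a model $B$ and a subbundle $S$ preserved by $D_1$ and $D_2$, put
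\[
\deg_BS=\int\tr(\Pi R_B)-\tfrac12|\nabla_B\Pi|^2\in[-\infty,\infty).
\]
We use the following case of Mochizuki's theorem.

\begin{theorem}[{Mochizuki \cite[Theorem 2.5]{mochizuki}}]\label{thm:mochizuki}
Let $B$ be a smooth $\theta$-invariant unitary connection on $W\to\hat Y$ with $[D_1,D_2]=0$, $\tr R_B=0$, and $|R_B|\le Ce^{-|t|}$. Suppose that $\deg_BS<0$ for every proper non-zero $\theta$-invariant holomorphic subbundle $S$. Then \eqref{eq:HE} has a smooth, positive, $\theta$-invariant solution $h$ with $\det h=1$ and with $h$ and $h^{-1}$ bounded.
\end{theorem}

The cited statement concerns invariant saturated subsheaves. These are subbundles here, since their singular sets are discrete and invariant under a free circle action.

It also makes an assumption on the base \cite[Assumption 2.1]{mochizuki}, which holds for $\hat Y$ with the weight $e^{-|t|}$. To see this, let $\Delta$ be the sum of the second coordinate derivatives. Bounded subharmonic functions on $\hat Y$ are constant. If $f\ge0$ is bounded and $\Delta f\ge-ae^{-|t|}$, then $f+ae^{-|t|}$ is bounded and subharmonic on each half-cylinder. The maximum principle and the local mean value inequality then give the required bound $\sup f\le C(a+\int fe^{-|t|})$.

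\begin{lemma}\label{lem:stable}
The model $B$ of a non-split triple satisfies the hypotheses of Theorem \ref{thm:mochizuki}.
\end{lemma}

\begin{proof}
Only the inequality on degrees needs proof. By \eqref{eq:model}, $S$ corresponds to a holomorphic subbundle of $V$. We may assume that $\deg_BS$ is finite, so that $\nabla\Pi\in L^2$. There are then sequences of slices going to $\pm\infty$ along which $\int_E|\nabla\Pi|^2=o(1/|t|)$.

An orthogonal projection nearest to the Hermitian element $\Pi_Z$ is obtained by rounding its eigenvalues, so it is one of $0,P_1,P_2,1$. After passing to subsequences, \eqref{eq:poincare} gives at each end such a projection $P$ with
\[
\int_E|\Pi-P|^2=o(1/|t|).
\]
Taking traces, $P$ has the rank of $S$, so $P=P_j$ for some $j$. The Chern--Weil formula on these slices gives $\deg S=\deg W_j$. Since $\mu_1\ne\mu_2$, the index $j$ is the same at both ends.

For projections of equal rank, $\tr((P_j-\Pi)P_j)=\frac12|\Pi-P_j|^2$. Near the ends, the Higgs field of $B$ is $\Phi_m$, which is a scalar plus $O(|t|)P_j$. Hence $\int_E\tr((\Pi-P_j)\Phi_m)\to0$ along our slices. By \eqref{eq:CW} and \eqref{eq:ell},
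\[
\deg_BS=(-1)^j\,2\nu m.
\]

Suppose that $j=2$. At a point near $+\infty$ where $\Pi$ is close to $P_2$, the subbundle $S$ is complementary to $W_1$. So $S\to V/V_+$ is a generically injective map between bundles of the same rank and degree. It is then an isomorphism, and $V$ is split, a contradiction. Hence $j=1$ and $\deg_BS<0$.
\end{proof}

\begin{lemma}\label{lem:decay}
For a model $B$, the solution $h$ given by Theorem \ref{thm:mochizuki} lies in $\U_\delta$.
\end{lemma}

\begin{proof}
On a ball, a bound for $h$ and $h^{-1}$ gives an interior $C^1$ bound for a Hermitian--Einstein metric, depending only on bounds for the reference curvature; see \cite[Proposition 1]{BS} and \cite[Theorem C.1]{JW}. Applied on unit balls, this shows that $\nabla_Bh$ is bounded. We may therefore replace $B$ by $A_m$ in \eqref{eq:HE}, at the cost of a small error:
\begin{equation}\label{eq:HE2}
-\nabla^*\nabla h=\sum_j(D_jh)\,h^{-1}(D_jh)^*+O(e^{-|t|}).
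\end{equation}
Differentiating $hh^{-1}=1$ twice, we also get
\[
-\nabla^*\nabla h^{-1}=\sum_jh^{-1}(D_jh)^*h^{-1}(D_jh)\,h^{-1}+O(e^{-|t|}).
\]
For a positive element $k\in Z$, which is parallel, put
\[
q_k=\tr(k^{-1}h+kh^{-1})-2r=\tr\big(k^{-1}(h-k)h^{-1}(h-k)\big).
\]
There are constants $C,\lambda>0$, uniform for $k$ in a compact set, such that
\[
0\le q_k\le C|h-k|^2,\qquad \Delta q_k\ge\lambda|\nabla h|^2-Ce^{-|t|}.
\]

We now use the hole-filling argument. Let $k$ be the average of $h_Z$ over $[T,T+1]$, which stays in a compact set of positive elements. Integrate the last inequality against a function of $t$ that rises from $0$ to $1$ on $[T,T+1]$ and falls back to $0$ on $[T',2T']$. Since $q_k$ is bounded, the second interval contributes $O(1/T')$. Let $T'\to\infty$ and use the Poincar\'e inequality on the slab. We find that $\mathcal E(T)=\int_{t\ge T}|\nabla h|^2$ is finite and
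\[
\mathcal E(T+1)\le C\int_{T\le t\le T+1}|h-k|^2+Ce^{-T}\le C\big(\mathcal E(T)-\mathcal E(T+1)\big)+Ce^{-T}.
\]
So $\mathcal E$ decays exponentially. The other end is identical, and hence $\nabla h\in L^2_{0,\epsilon}$ for some $\epsilon\in(0,\delta]$.

As $\nabla h$ is bounded, \eqref{eq:HE2} and Lemma \ref{lem:linear}(a) give $h\in\U_\epsilon$. Then $|\nabla h|^2\in L^2_{0,2\epsilon}$, so $\nabla^*\nabla h\in L^2_{0,\epsilon'}$ with $\epsilon'=\min(2\epsilon,\delta)$. Lemma \ref{lem:linear}(b), applied with both weights, shows that $h\in\U_{\epsilon'}$. After finitely many repetitions, $h\in\U_\delta$.
\end{proof}

By the chain rule, $h^{1/2}$ lies in $\K^\C$, and it takes $B$ to a monopole. This proves Proposition \ref{prop:KH}. Together with Lemma \ref{lem:models}, it gives a bijection
\[
\Xi:\G\longrightarrow\M_m.
\]

\subsection{The symplectic form}

\begin{lemma}\label{lem:holomorphic}
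Let $B(\zeta)$ be the models of a holomorphic family of presentations of non-split triples. Locally, there is a smooth family $g(\zeta)\in\K^\C$ such that $g(\zeta)\cdot B(\zeta)$ is a monopole. The induced map to $(\M_m,I)$ is holomorphic, and pulls back $\omega_J+i\omega_K$ to $B^*(\omega_J+i\omega_K)$.
\end{lemma}

\begin{proof}
At a monopole $A$, the map $u\mapsto R_{e^u\cdot A}$ on $i\kk$ has derivative $\nabla_A^*\nabla_A$, which is invertible. So $g(\zeta)$ exists by the implicit function theorem.

The derivative of $A=g\cdot B$ is the sum of $\operatorname{Ad}_g\dot B$ and an element of $d_A\kk+Id_A\kk$. The projection to $\HH_A$ in \eqref{eq:hodge} is $I$-linear and kills the second term, so the induced map is holomorphic. Both terms are tangent to the zero set of the complex moment map $[D_1,D_2]$, and the second is orthogonal to all such vectors for $\omega_J+i\omega_K$. Since $\operatorname{Ad}_g$ preserves \eqref{eq:Omega}, the last claim follows.
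\end{proof}

Thus $\Xi$ is a holomorphic bijection from the connected manifold $\G$. So $\M_m$ is connected, the dimensions agree, and $\Xi$ is a biholomorphism. With Propositions \ref{prop:moduli} and \ref{prop:complete}, this proves Theorem \ref{thm:monopoles}.

\begin{proposition}\label{prop:multiplicative}
The form $\Omega=\Xi^*(\omega_J+i\omega_K)$ is independent of $m$. It makes $\G$ a symplectic groupoid, which integrates $\sigma$ for a suitable choice of the constant in front of \eqref{eq:Omega}.
\end{proposition}

\begin{proof}
Take the constant to be one. For a holomorphic family of presentations, put
\[
a_t=-(\partial_t\psi_t)\psi_t^{-1},\qquad \eta_t=\psi_t(\db+\eta_-)\psi_t^{-1}-\db.
\]
The model has $\alpha=\Gamma a_t\Gamma^{-1}$ and $\beta=\Gamma\eta_t\Gamma^{-1}$. By Lemma \ref{lem:holomorphic}, the pull-back of $\Omega$ to the parameter space is
\begin{equation}\label{eq:path}
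\int_\R dt\int_E\tr(\mathrm da_t\wedge\mathrm d\eta_t),
\end{equation}
where $\mathrm d$ is the exterior derivative in the parameters. This does not involve $m$.

The integrand vanishes where $\psi_t$ is constant in $t$. A family of composable arrows can be presented locally by $(\eta_-,\eta',\psi_t)$ and $(\eta',\eta_+,\psi_t')$. The product is then presented by $(\eta_-,\eta_+,\psi'_{t-T}\psi_t)$ for large $T$, and for this path \eqref{eq:path} is the sum of the integrals for the two factors. Hence $\Omega$ is multiplicative. The graph of multiplication is isotropic of half dimension, so it is Lagrangian.

The Poisson structure induced on $X$ is, up to a sign convention, the anchor composed with the identification of $T^*X$ with $\ker d\mathsf s|_X$ given by $\Omega$ \cite{CDW}. We compute this identification at a presentation $(\eta,\eta,1)$. A tangent vector $v$ to the identity section has $\dot a_t=0$ and $\dot\eta_t=\dot\eta$, where $\dot\eta$ represents $v$.

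A tangent vector to the source fibre has $\dot\psi_t=\chi(t)u$, where $\chi$ goes from $0$ to $1$. It moves $V_+=\psi^{-1}W_1$ with velocity $\phi=-P_2uP_1\in e^\perp$. By \eqref{eq:path},
\[
\Omega(\phi,v)=-\int_\R\chi'\,dt\int_E\tr(u\dot\eta)=\int_E\tr(\phi\dot\eta).
\]
This is the Serre pairing. By Lemma \ref{lem:groupoid}, the induced Poisson structure is $\sigma$ up to a non-zero constant, and we rescale accordingly.
\end{proof}

\section{K\"ahler classes, holonomy, and Calabi's metric}\label{sec:calabi}

The remaining statements use the group $Z\cap\K$ of constant gauge transformations, which fixes every $A_m$. It acts on $\A_m$ through a circle, generated by $iH$.

\subsection{K\"ahler classes and holonomy}

\begin{lemma}\label{lem:class}
We have $[\iota^*\omega_I^m]=Cm\,c_1(\mathcal O(1))$, where $C>0$ is independent of $m$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere in the space of harmonic representatives of $\Ext^1(W_2,W_1)$. For $\eta\in\Sigma$, a unique positive Hermitian element of $\K^\C$ takes the model of $(\eta,\eta,1)$ to a monopole $A_m+b(\eta)$, by the uniqueness argument for Proposition \ref{prop:KH}. The map $b$ is smooth by Lemma \ref{lem:holomorphic}, and it is equivariant for the circle. On $\Sigma$, the pull-back of $\iota^*\omega_I^m$ therefore has the invariant primitive $\vartheta=\frac12\omega_I(b,\mathrm db)$.

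The value of $\vartheta$ on the generator of the circle is a fixed non-zero multiple of
\[
\int\tr\big(iH([b_x,b_y]+[b_t,b_\theta])\big).
\]
Pair the equation $R_{A_m+b}=0$ with $H$ and integrate. The term linear in $b$ drops out because $H$ is parallel. So the last integral equals $-\int m\rho'|H|^2=-2m|E|\,|H|^2$.

Thus $\vartheta$ is $m$ times a fixed non-zero multiple of a connection form on the Hopf bundle $\Sigma\to X$. This gives the formula, and $C>0$ because $\iota^*\omega_I^m$ is a K\"ahler form.
\end{proof}

\begin{lemma}\label{lem:holonomy}
The holonomy group of $\M_m$ is $\mathrm{Sp}(n-1)$.
\end{lemma}

\begin{proof}
By completeness and the theorems of de Rham and Berger, the universal cover is the product of a flat factor and of factors with full symplectic holonomy. The submanifold $\CP^{n-1}$ lifts to it, and has a non-constant projection to some factor, which is not the flat one.

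The K\"ahler class of that factor pulls back to a positive class, so the projection is generically an immersion. Its image is isotropic, since $\CP^{n-1}$ has no holomorphic $2$-forms. The factor therefore has complex dimension at least $2n-2$, and is the only one.
\end{proof}

Theorem \ref{thm:groupoid} follows from Theorem \ref{thm:monopoles}, Proposition \ref{prop:multiplicative}, and these two lemmas.

\subsection{The limit $m\to0$}

We finish with the proof of Theorem \ref{thm:calabi}. Write $d_0$ for $d_{A_0}$, and let $N$ be the kernel of $\D_{A_0}$ in $L^2_{1,\delta}$. Its elements have no block-diagonal part, by \eqref{eq:weitzenbock}. They correspond to harmonic $(0,1)$-forms on $\hat Y$, and separation of variables gives
\[
N=\big\{(\alpha,\beta)=e^{-ct^2/2}(\phi,\eta):\phi\in\Hom(W_1,W_2),\ \eta\in\Ext^1(W_2,W_1)\text{ harmonic}\big\}.
\]
So $N\cong\mathbb H^n$, and the circle acts with weight $1$ on $\phi$ and $-1$ on $\eta$. Its hyperk\"ahler quotient at a non-zero level in the direction of $\omega_I$ is Calabi's metric on $T^*\CP^{n-1}$ \cite{HKLR}.

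By Lemma \ref{lem:linear}(b) and the formula for $\D_{A_0}\D_{A_0}^*$, the image of $\D_{A_0}$ consists of the fields whose four components are $L^2$-orthogonal to $iH$. Let $p$ be the pairing with $iH$, from self-dual forms to $\R^3$. Let $j$ be a right inverse of $p$ with values in compactly supported multiples of $iH$.

Write $A_m=A_0+ma$, where $a=-i\rho H\,d\theta$, and put $m=\epsilon^2$. For $A=A_m+\epsilon b$,
\[
\epsilon^{-1}F_A^+=d_0^+b+\epsilon Q_\epsilon(b),\qquad Q_\epsilon(b)=d_0^+a+(b\wedge b)^++\epsilon[a\wedge b]^+.
\]
For $\epsilon>0$, the monopoles with $d_0^*b=0$ are therefore the solutions of
\begin{equation}\label{eq:kuranishi}
d_0^*b=0,\qquad d_0^+b+\epsilon(1-jp)Q_\epsilon(b)=0,\qquad pQ_\epsilon(b)=0.
\end{equation}

This system is equivariant and smooth up to $\epsilon=0$, and its first two equations take values in the image of $\D_{A_0}$. At $\epsilon=0$, they say that $b\in N$. The third then becomes
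\[
p(b\wedge b)^+=-p\,d_0^+a.
\]
The left side is, up to a constant, the hyperk\"ahler moment map of the circle on $N$. The right side is a non-zero vector in the direction of $\omega_I$, since $\int\rho'\,dt=2$. It is a regular value, so \eqref{eq:kuranishi} is cut out transversally at $\epsilon=0$.

Let $\tilde O$ be the part of this level set lying over $O$. The implicit function theorem gives equivariant embeddings $b_\epsilon$ of $\tilde O$ into the solution set of \eqref{eq:kuranishi}, converging smoothly to the inclusion. They induce maps $f_m:O\to\M_m\cong\G$. By Proposition \ref{prop:moduli}, the forms $m^{-1}f_m^*(\omega_I^m,\omega_J^m,\omega_K^m)$ lift to $b_\epsilon^*(\omega_I,\omega_J,\omega_K)$ on $\tilde O$. Hence they converge to Calabi's forms. In particular, $f_m$ is a local diffeomorphism for small $m$.

It remains to check injectivity. Suppose that $g\in\K$ relates two of these monopoles. By \eqref{eq:gauge}, $\|\nabla g\|_{1,\delta}=O(\epsilon)$, so $g$ is within $O(\epsilon)$ of $Z\cap\K$ in $\U_\delta$. Multiplying by an element of this group, we can write $g=e^u$, with $u$ small and in a fixed complement of $\R iH$ in $\kk$.

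Both monopoles satisfy $d_0^*(A-A_m)=0$. At $A=A_0$ and $m=0$, the derivative in $u$ of $d_0^*(e^u\cdot A-A_m)$ is $-d_0^*d_0$. By Lemma \ref{lem:linear}(b), it is an isomorphism from that complement onto the image of $d_0^*$. The uniqueness part of the implicit function theorem forces $u=0$. So the two monopoles lie on one circle orbit, and $f_m$ is injective. This proves Theorem \ref{thm:calabi}.

\end{document}
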